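# Higher symmetries and the pluri-Lagrangian structure of relativistic Toda-type systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a discrete-time relativistic Toda-type system with arbitrary analytic leg functions is pluri-Lagrangian if and only if it has at least one higher symmetry, and if and only if it has at least one higher local conservation law. The order of the symmetry is not restricted. The systems with these properties form one six-parameter family, which contains Adler's list, and one degenerate family. The main tool is the third variation of the action, evaluated on three solutions of the linearized equation supported in half-planes. This tool also applies to pair Lagrangians without shift invariance. Under a rank condition, one higher symmetry forces their inverse mixed derivatives to satisfy the classical Yang–Baxter equation.

## 1. Introduction

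Following the work of Lobb and Nijhoff [LN09], Boll, Petrera and Suris proposed the pluri-Lagrangian structure as the definition of integrability for discrete variational systems [BPS14]. In [BPS15] they supported this proposal by constructing such a structure for the known integrable systems of the relativistic Toda type. Examples, however, leave the main question open. Must a system that is integrable in the traditional sense be pluri-Lagrangian? We answer this question for the whole class of discrete-time systems considered in [BPS15].

Written on the triangular lattice with edge vectors $e_1+e_2+e_3=0$, these systems are

$$
\sum_{i=1}^3\big(f_i(x_n-x_{n-e_i})-f_i(x_{n+e_i}-x_n)\big)=0. \tag{1.1}
$$

The known list of integrable cases is due to Adler [A00]. He obtained it by requiring that a generalized Legendre transformation preserve the form (1.1), and pointed out that the relation of this requirement to the usual notions of integrability needs proof. Symmetries and conservation laws of the listed systems are known [A00, S03, A17]. We know of no proof that other systems cannot have them. The symmetry classifications in [LY09, GY12] concern quad-equations and symmetries with a prescribed stencil.

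The paper is organized as follows.

- Section 2 contains the definitions and the two main results, Theorems 2.3 and 2.4.
- In Section 3 we derive a *three-wave relation* from a symmetry of arbitrary order, and deduce the classical Yang–Baxter equation from it. The idea that an additional invariant constrains resonant interactions is due to Zakharov and Schulman [ZS88], and the use of leading coefficients comes from the theory of formal symmetries [MWX11]. Our relation is exact and holds on an arbitrary background.
- In Section 4 we show that one higher symmetry of (1.1) implies Adler's functional equation. Sections 3 and 4 are the new part of the classification.
- Sections 5–7 close the circle of implications. The functional equation was solved in [A00], and the pluri-Lagrangian structure of the non-degenerate solutions was found in [BPS14, BPS15]. We give short proofs in a parametrization that covers the degenerate cases too.

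A related phenomenon is known for quantum spin chains, where the Reshetikhin condition implies the Yang–Baxter equation [SSI26].

## 2. Variational systems on the triangular lattice

### 2.1 Symmetries and conservation laws

Let $\mathbb T=\{n\in\mathbb Z^3:n_1+n_2+n_3=0\}$, with $e_1=(0,-1,1)$, $e_2=(1,0,-1)$, $e_3=(-1,1,0)$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and $\mathbf 1_i$ is the standard basis of $\mathbb Z^3$. If $s_1+s_2+s_3=1$, the *positive triangle* $\triangle(s)$ has the vertices $A_i=s-\mathbf 1_i$. Thus $A_i-A_j=e_k$. The other triangles are *negative*.

Consider an action

$$
S=\sum_{\text{edges }nl}L_{nl}(x_n,x_l),
$$

and write $E_n=\partial S/\partial x_n$. Higher derivatives are denoted by $S_{nl}$, $S_{nlp}$, and so on, and $H=(S_{nl})$. We work near a solution of the equations $E_n=0$ at which all $L_{nl}$ are holomorphic and $S_{nl}\ne0$ on every edge. The *weight* of an edge is $r_{nl}=1/S_{nl}$. All functions are holomorphic germs in finitely many variables.

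The equations can be solved line by line with the implicit function theorem. The *free variables* are the $x_n$ on two adjacent lattice lines, together with one $x_n$ on each further parallel line. Hence the functions modulo the $E_n$ form an integral domain. We denote its field of fractions by $\mathcal K$.

A *variation* is a map $\varphi:\mathbb T\to\mathcal K$ with $H\varphi=0$. It defines the derivation $\partial_\varphi=\sum\varphi_n\,\partial/\partial x_n$ of $\mathcal K$. A family of functions has *finite range* if its member at $n$ depends only on fields within a fixed distance from $n$. Explicit dependence on $n$ is allowed.

**Definition 2.1.** A *symmetry* is a family $Q_n$ of finite range satisfying

$$
\sum_l S_{nl}Q_l=\sum_l C_{nl}E_l, \tag{2.1}
$$

where $C$ has finite range and $C_{nl}=0$ for large $|n-l|$. A *conservation law* with characteristic $Q$ is an identity $\sum_i\Delta_iP^i_n=Q_nE_n$ between families of finite range, where $\Delta_i$ is the difference along $e_i$. Either object is called *higher* if some $Q_n$, as an element of $\mathcal K$, is not a function of $x_n$ alone.

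Equation (2.1) is the usual requirement that $HQ=0$ on solutions. Differentiating a conservation law by $x_l$ and summing over $n$ shows that its characteristic is a symmetry.

For a triangle with vertices $A_1,A_2,A_3$, let $r_{ij}$ be the weight of $A_iA_j$, let $\partial_i=\partial/\partial x_{A_i}$, and set

$$
W=\sum_{(i,j,k)}\big(r_{ij}\,\partial_jr_{jk}-r_{jk}\,\partial_jr_{ij}\big). \tag{2.2}
$$

Put $\mathbf r_{12}=r_{12}\partial_1\otimes\partial_2$, $\mathbf r_{23}=r_{23}\partial_2\otimes\partial_3$ and $\mathbf r_{13}=-r_{31}\partial_1\otimes\partial_3$. Then $W=0$ is the classical Yang–Baxter equation for vector fields on the line:

$$
[\mathbf r_{12},\mathbf r_{13}]+[\mathbf r_{12},\mathbf r_{23}]+[\mathbf r_{13},\mathbf r_{23}]=0.
$$

System (1.1) corresponds to the edge Lagrangians $F_i(x_{n+e_i}-x_n)$ with $F_i'=f_i$. We assume that $f_i$ is holomorphic and $f_i'\neq0$ on a convex domain $D_i$, with $0\in D_1+D_2+D_3$. Put $r_i=1/f_i'$ and $R_i=r_j+r_k$. Up to a common sign, the weights are the $r_i$, and

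$$
W=r_1'R_1+r_2'R_2+r_3'R_3,\qquad r_i=r_i(\xi_i),\quad \xi_1+\xi_2+\xi_3=0. \tag{2.3}
$$

### 2.2 Pluri-Lagrangian structure

Label the directions of $\mathbb Z^3$ by $0,1,2$. A three-point 2-form in the sense of [BPS15] can be written as

$$
\mathcal L(\sigma_{ab})=\Lambda_{ab}(x_a-x_b)+\Lambda_{b3}(x_b-x)+\Lambda_{3a}(x-x_a),\qquad \Lambda_{ab}(\xi)=-\Lambda_{ba}(-\xi).
$$

Let $\phi_{ab}=\Lambda_{ab}'$ and $x_{a3}=x_a$. The action $d\mathcal L$ of a cube depends on six fields $x_{ab}$, $\{a,b\}\subset\{0,1,2,3\}$, placed at the vertices of an octahedron. Its critical points are given by the *corner equations*

$$
\phi_{ab}(x_{ac}-x_{bc})-\phi_{ad}(x_{ac}-x_{cd})-\phi_{cb}(x_{ac}-x_{ab})+\phi_{cd}(x_{ac}-x_{ad})=0, \tag{2.4}
$$

one for each vertex $x_{ac}$. If $\phi_{ij}=f_k$, the action on the coordinate plane $(1,2)$ is that of (1.1).

**Definition 2.2.** System (1.1) is *pluri-Lagrangian* if there is a three-point 2-form with $\phi_{ij}=f_k$ and the following property. Near some point at which all $\phi'_{ab}$ are non-zero, the corner equations define a four-dimensional manifold, and $d\mathcal L=0$ on it.

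We may shift the arguments of the $f_k$ by constants with sum zero, which amounts to adding a linear function to $x$. We may also add constants to the $f_k$, since $\phi_{ab}\to\phi_{ab}+\nu_a+\nu_b$ does not change $d\mathcal L$. We call these operations *shifts*.

### 2.3 Main results

**Theorem 2.3.** *For system (1.1), the following are equivalent.*

(a) *Near some solution, it has a higher conservation law.*

(b) *Near some solution, it has a higher symmetry.*

(c) *The function (2.3) vanishes identically.*

(d) *Up to shifts, either two of the legs are $c\xi$ and $-c\xi$ and the third is arbitrary, or*

$$
f_k(\xi)=\frac1\epsilon\log\frac{1+(g_k+\epsilon b_k)\tau(\xi)}{1+g_k\tau(\xi)},\qquad \tau(\xi)=\frac{\tanh\omega\xi}{\omega}, \tag{2.5}
$$

*where $b_k\ne0$, $\ \omega^2=-(g_1g_2+g_2g_3+g_3g_1)$, and*

$$
\sum_{(i,j,k)}\big(g_k(b_i+b_j)+\epsilon\, b_ib_j\big)=0. \tag{2.6}
$$

*The cases $\epsilon=0$ and $\omega=0$ are understood as limits.*

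(e) *It is pluri-Lagrangian.*

We have already seen that (a) implies (b). We shall prove (b)⇒(c)⇒(d)⇒(a) and (d)⇒(e)⇒(c).

The second theorem needs no shift invariance. The *rank* of a function $r(x,y)$ is the dimension of the span of the functions $r(x,\cdot)$.

**Theorem 2.4.** *Let the $L_{nl}$ be arbitrary, and suppose that all edges of one direction have weights of rank at least three. If the system has a higher symmetry, then the classical Yang–Baxter equation $W\equiv0$ holds on some positive triangle and on some negative triangle.*

When parallel edges carry the same Lagrangian, these are two identities between three fixed functions, and they extend by analytic continuation.

## 3. From a higher symmetry to the Yang–Baxter equation

### 3.1 Waves

Suppose that a variation vanishes for $n_i<s$. The equations centred on the line $n_i=s-1$ then give a two-term recurrence along the line $n_i=s$, with non-zero coefficients. Any non-zero solution of this recurrence extends to a variation, with one free value on each further line. We call such a variation a *wave* of direction $+i$ with *front* $n_i=s$. It vanishes nowhere on its front, and its values there are unique up to a common factor. Waves of direction $-i$ are supported in $n_i\le s$.

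Let $Q'=(\partial Q_n/\partial x_l)$ and $\dot H_{nl}=\sum_pS_{nlp}Q_p$. Differentiation of (2.1) gives, over $\mathcal K$,

$$
HQ'+\dot H=CH. \tag{3.1}
$$

This identity and its transpose show that both $P=Q'$ and $P=-C^\top$ satisfy $HP\varphi=-\dot H\varphi$ for every variation $\varphi$.

The *order* of $P$ in direction $+i$ is the least $m\ge0$ such that, for every $s$, $P$ maps variations supported in $n_i\ge s$ to functions supported in $n_i\ge s-m$. Orders in the directions $-i$ are defined in the same way. If $m\geq1$ and $\varphi$ is supported in $n_i\ge s$, then $\dot H\varphi$ vanishes on the line $n_i=s-m-1$. Hence *$P\varphi$ satisfies the two-term recurrence on the line $n_i=s-m$.*

**Lemma 3.1.** *If $Q$ is a higher symmetry, then $Q'$ has positive order in one of the six directions, and $C^\top$ has positive order in the opposite direction.*

*Proof.* Let $Q_n$ not be a function of $x_n$ alone. Choose free variables that include $x_n$. Differentiation by a suitable other free variable gives a variation $\varphi$ with $\varphi_n=0$ and $\partial_\varphi Q_n\neq0$.

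We claim that, on each hexagon centred at $n$, $\varphi$ is a linear combination of waves whose half-planes do not contain $n$. By subtracting five waves with fronts at distance 1, we make $\varphi$ vanish at five neighbours of $n$. The equation at $n$ then gives the sixth.

Now let $\varphi$ vanish on the hexagon of radius $\rho-1\ge1$. At the interior points of each side of the next hexagon it satisfies the two-term recurrence. Subtraction of six waves therefore leaves non-zero values on that hexagon only at its corners. These vanish by the equations at the corners of the smaller hexagon, which proves the claim. One of the waves used must act non-trivially on $Q_n$, so $Q'$ has positive order in its direction.

For the second statement, let $Q'$ have order $m\ge1$ in direction $+1$. Choose a variation $\varphi$ supported in $n_1\ge s$ with $Q'\varphi\ne0$ on the line $n_1=s-m$. Let $\psi$ be a wave of direction $-1$ with front $n_1=s-m-1$, and let $\theta$ be the indicator of $n_2\ge0$.

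Apply (3.1) to $\theta\varphi$ and pair the result with $\psi$. The term with $\dot H$ vanishes, by the supports. The difference $\zeta=Q'\theta\varphi-\theta Q'\varphi$ is supported near the line $n_2=0$ and in a half-plane $n_1\ge{\rm const}$, so $\langle\psi,H\zeta\rangle=\langle H\psi,\zeta\rangle=0$. We obtain an identity between finite sums:

$$
\langle C^\top\psi,H\theta\varphi\rangle=\langle\psi,H\theta Q'\varphi\rangle .
$$

The right-hand side has exactly one non-zero term, at the point where $\theta$ breaks the recurrence. Hence $C^\top\psi$ is non-zero somewhere in $n_1\ge s-1$, whereas $\psi$ is supported in $n_1\le s-2$. ∎

### 3.2 The three-wave relation

Let $\varphi,\chi,\psi$ be any functions supported in $n_1\ge s_1$, $n_2\ge s_2$, $n_3\ge s_3$, respectively. The sum

$$
S'''(\varphi,\chi,\psi)=\sum S_{nlp}\,\varphi_n\chi_l\psi_p
$$

is finite, and in each of its terms $n,l,p$ belong to one edge. The coordinatewise maximum of the two ends of an edge has coordinate sum 1. Therefore $S'''$ vanishes if $s_1+s_2+s_3\ge2$. If $s_1+s_2+s_3=1$, only the edges of $\triangle(s)$ and the values on the three boundary lines contribute.

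Choose a wave $\varphi^i_s$ of direction $+i$ for each front $n_i=s$. For $s_1+s_2+s_3=1$ set $w(s)=S'''(\varphi^1_{s_1},\varphi^2_{s_2},\varphi^3_{s_3})$. On $\triangle(s)$ the recurrences give, with some $\nu_i\ne0$,

$$
\varphi^i(A_i)=0,\qquad\varphi^i(A_j)=\nu_ir_{ij},\qquad\varphi^i(A_k)=-\nu_ir_{ik}. \tag{3.2}
$$

The edge $A_jA_k$ contributes

$$
\varphi^j(A_k)\varphi^k(A_j)\big(\varphi^i(A_j)\partial_j+\varphi^i(A_k)\partial_k\big)r_{jk}^{-1}
=\nu_1\nu_2\nu_3\,(r_{ij}\partial_jr_{jk}-r_{ik}\partial_kr_{jk}).
$$

Summing over the three edges, we find

$$
w=\nu_1\nu_2\nu_3\,W. \tag{3.3}
$$

Let $Q$ be a higher symmetry. Let two of the operators $P_1,P_2,P_3$ be $Q'$, and let the remaining one be $-C^\top$. Let $m$ be the maximum of the orders of the $P_i$ in the respective directions $+i$. By Lemma 3.1, the choice can be made so that $m\ge1$. Then, on the line $n_i=s-m$,

$$
P_i\varphi^i_s=c_i(s)\,\varphi^i_{s-m},\qquad c_i(s)\in\mathcal K.
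$$

The coefficients $c_i(s)$ do not all vanish. They do not depend on how the waves are continued beyond their fronts.

**Proposition 3.2.** *If $s_1+s_2+s_3=m+1$, then*

$$
c_1(s_1)\,w(s-m\mathbf 1_1)+c_2(s_2)\,w(s-m\mathbf 1_2)+c_3(s_3)\,w(s-m\mathbf 1_3)=0. \tag{3.4}
$$

*Proof.* Let $P_3=-C^\top$; the other choices are symmetric. Write $\varphi,\chi,\psi$ for the three waves with fronts $s_1,s_2,s_3$. Differentiate (2.1) by $x_p$ and $x_q$, pass to $\mathcal K$, multiply by $\varphi_p\chi_q\psi_n$, and sum. All indices stay within a bounded distance of each other, so the sum is finite. The terms containing $E$, $H\varphi$, $H\chi$ or $H\psi$ drop out, and there remains

$$
S''''(Q,\varphi,\chi,\psi)+S'''(Q'\varphi,\chi,\psi)+S'''(\varphi,Q'\chi,\psi)=S'''(\varphi,\chi,C^\top\psi).
$$

The first term vanishes because $s_1+s_2+s_3\ge2$. In each of the other terms the three half-planes determine one positive triangle. This gives (3.4). ∎

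### 3.3 Proof of Theorem 2.4

*Assume that $W\not\equiv0$ on every positive triangle.* Then $w\neq0$, and (3.4) shows that at least two of the three families $c_i$ are not identically zero. Suppose that $c_3(s_3)\ne0$.

Call $n_3$ the *height*. The positive triangles with third coordinate $h$ form the *strip* $h$. Their bases have height $h$ and their apexes have height $h-1$. The last triangle in (3.4) runs through the strip $s_3-m$, and the other two lie in the strip $s_3$.

Fix a large $N$, and normalize the waves $\varphi^1_s$, $\varphi^2_s$ to be 1 where their fronts meet the height $N$. Normalize $\varphi^3_s$ to be 1 at some point of its front. By the recurrences, $w$ on a strip $h<N$ then depends only on fields of height at least $h-1$.

The coefficients $c_1,c_2$ can be computed at height $N$, continuing the waves by the value 0 at that height. So, for $N$ large, they depend only on fields of height greater than $s_3$. It follows that the first two terms of (3.4) are annihilated by every variation supported at heights $\le s_3-2$. We have proved:

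**Lemma 3.3.** *If a variation $\eta$ is supported at heights $\le s_3-2$, then $\partial_\eta\log w$ is constant along the strip $s_3-m$.*

Denote the vertices $A_1,A_2,A_3$ of consecutive triangles in a strip $h$, and also the fields there, by $u_t,u_{t+1},v_t$. Let $\alpha_t,\beta_t,\gamma_t$ be the weights of the edges $u_tv_t$, $u_{t+1}v_t$, $u_tu_{t+1}$. By (3.2) and (3.3),

$$
\frac{w_{t+1}}{w_t}=-\frac{\Pi_{t+1}}{\Pi_t}\cdot\frac{W_{t+1}\,\beta_t}{W_t\,\alpha_{t+1}},
\qquad \Pi_t=\frac{\varphi^1(u_{t+1})\,\varphi^2(u_t)}{\gamma_t^2}. \tag{3.5}
$$

Let $\eta$ be a wave of direction $-3$ whose front passes through the $v_t$. Then $\partial_\eta\Pi_t=0$ and $\eta(v_{t+1})/\alpha_{t+1}=-\eta(v_t)/\beta_t$. Writing $\kappa=\partial_v\log W$, we see that $\partial_\eta\log w$ is constant along the strip if and only if

$$
(\partial_v\alpha-\kappa\alpha)_{t+1}=-(\partial_v\beta-\kappa\beta)_t\quad\text{for all }t. \tag{3.6}
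$$

By Lemma 3.3, this holds in the strip $s_3-m$. The two triangles in (3.6) share only the vertex $u_{t+1}$, and their five fields are free variables. Hence both sides are functions of $u_{t+1}$ alone:

$$
\partial_v\alpha_t-\kappa_t\alpha_t=\lambda_t(u_t),\qquad \partial_v\beta_t-\kappa_t\beta_t=-\lambda_{t+1}(u_{t+1}). \tag{3.7}
$$

The first equation shows that $\kappa_t$ does not depend on $u_{t+1}$, and the second that it does not depend on $u_t$. Thus $\kappa_t=\kappa_t(v_t)$. As functions of $v_t$, both $\alpha_t$ and $\beta_t$ then solve the second-order equation $\partial_v(\partial_v-\kappa_t)y=0$. So they have rank at most two.

We have found weights of rank at most two in the directions $e_1$ and $e_2$. The second non-zero family $c_i$ gives such a weight in the direction $e_3$. This contradicts the hypothesis. The map $n\to-n$ gives the statement for negative triangles. ∎

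**Remark.** The equation $W=0$ implies a classical star–triangle relation, of the kind that arises from solvable lattice models [BKS16]. Indeed, it is the Jacobi identity for $\{x_i,x_j\}=r_{ij}$. Let $I$ be a local Casimir function with $dI\ne0$, and let $L$ be the sum of the three Lagrangians of the triangle.

Since $\{x_i,\partial_iL\}=0$, we have $\partial_iL=\Psi_i(x_i,I)$. Choose $M_i(x,y)$ with $\partial_xM_i=\Psi_i$. Then $L-\sum M_i(x_i,I)$ is a function of $I$, which can be absorbed in $M_1$. Thus $L$ is the critical value of $\sum M_i(x_i,y)$ with respect to $y$, attained at $y=I$.

## 4. Higher symmetries of relativistic Toda-type systems

We prove (b)⇒(c). Suppose that (1.1) has a higher symmetry and that $W\not\equiv0$. We change the sign of $S$ so that the weights are the $r_i$.

The argument leading to (3.7) did not use the rank condition. After a cyclic relabelling, it applies to the directions 3 and 1. By shift invariance, the functions $\kappa$ and $\lambda$ in (3.7) are constants. So the quantities $\kappa_i=\partial_i\log W$ are constants with sum zero, and

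$$
r_2'-\kappa_3r_2=r_1'+\kappa_3r_1=\lambda_3,\qquad r_3'-\kappa_1r_3=r_2'+\kappa_1r_2=\lambda_1. \tag{4.1}
$$

In particular, (3.6) now holds in every strip. To reach a contradiction we move the front of $\eta$ by one line.

**Lemma 4.1.** *The function*

$$
N_3=3\lambda_3-\kappa_1r_2+\kappa_2r_1+(2r_3'+\lambda_3)\frac{r_1+r_2}{r_3}
$$

*vanishes for $\xi_1+\xi_2+\xi_3=0$. So does the function $N_1$ obtained by the substitution $(1,2,3)\to(2,3,1)$.*

*Proof.* Consider the strip $s_3-m$, and let $\eta$ be a wave of direction $-3$ whose front passes through the $u_t$. Then $\partial_\eta\log w$ is constant along this strip. For $m\ge2$ this is Lemma 3.3. For $m=1$, (3.6) shows that $\partial_\eta\log w$ is constant along the strip $s_3$. Since $\partial_\eta c_1=\partial_\eta c_2=0$, the claim again follows from (3.4).

Denote $\partial_\eta$ by a dot, and let $\lambda=\lambda_3$. Let $z_t,z_{t+1},u_t$ be the triangles of the strip $s_3-m+1$, with weights $\bar\alpha_t=r_2(u_t-z_t)$ and $\bar\beta_t=r_1(z_{t+1}-u_t)$. Then $\dot z_t=0$, and we can set

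$$
\sigma_t=\frac{\dot u_{t+1}}{\bar\alpha_{t+1}}=-\frac{\dot u_t}{\bar\beta_t},\qquad
\theta_t=\frac{\dot u_{t+1}-\dot u_t}{\gamma_t}=\sigma_t\frac{\bar\alpha_{t+1}+\bar\beta_t}{\gamma_t}.
$$

We differentiate the three factors in (3.5).

First, (3.2) shows that $\Pi_t$ equals $\bar\alpha_{t+1}\bar\beta_t/\gamma_t^2$ up to a factor annihilated by $\partial_\eta$. Evaluating the $r_i$ on the negative triangle $u_t,u_{t+1},z_{t+1}$, we obtain

$$
(\log\Pi_t)^{\cdot}=\sigma_t(r_1'+r_2')+2r_3'\theta_t .
$$

Second, $(\log W_t)^\cdot=\kappa_1\dot u_t+\kappa_2\dot u_{t+1}+\kappa_3\dot v_t$.

Third, (4.1) gives

$$
\Big(\log\frac{\beta_t}{\alpha_{t+1}}\Big)^{\!\cdot}=\kappa_3(\dot v_t-\dot v_{t+1})+\lambda\left[\frac{\dot u_{t+1}-\dot v_t}{\beta_t}+\frac{\dot u_{t+1}-\dot v_{t+1}}{\alpha_{t+1}}\right].
$$

By the linearized equation at $u_{t+1}$, the bracket equals $(\sigma_{t+1}+\theta_{t+1})-(\sigma_t+\theta_t)$.

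The terms with $\dot v$ cancel. Hence the expression

$$
\sigma_t(r_1'+r_2')+2r_3'\theta_t+\kappa_1\dot u_t+\kappa_2\dot u_{t+1}+\lambda(\sigma_t+\theta_t)=\sigma_tN_3
$$

does not depend on $t$. Since $\sigma_t\bar\alpha_{t+1}=-\sigma_{t+1}\bar\beta_{t+1}$, the value of $N_3/r_2$ on one negative triangle equals the value of $-N_3/r_1$ on the next.

These triangles share only one vertex, and both functions are shift invariant. So $N_3=\nu r_2=-\nu r_1$ with a constant $\nu$. If $\nu\ne0$, then $r_1=-r_2$ is constant and $W=0$. Thus $N_3=0$. The same proof applies to $N_1$. ∎

Eliminating the derivatives with (4.1), we find

$$
\begin{aligned}
W&=(\lambda_1+\lambda_3)(r_1+r_2+r_3)+(\kappa_1-\kappa_3)r_1r_3,\\
0=r_3N_3&=3\lambda_3r_3+(2\lambda_1+\lambda_3)(r_1+r_2)+\kappa_1r_2r_3+(\kappa_1-\kappa_3)r_1r_3,\\
0=r_1N_1&=3\lambda_1r_1+(2\lambda_3+\lambda_1)(r_2+r_3)-\kappa_3r_1r_2+(\kappa_1-\kappa_3)r_1r_3 .
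\end{aligned}
$$

*Case 1: $r_2$ is not constant.* Then (4.1) gives $\kappa_1=-\kappa_3=:\kappa$ and $\lambda_1=\lambda_3=:\lambda$.

If $\kappa=0$, then $r_3N_3=\frac32W$, a contradiction. If $\kappa\neq0$, the difference of the last two equations gives $r_1=r_3$. Both functions are then constant, and $\lambda=-\kappa r_1\ne0$. So $r_3N_3=\lambda(4r_1+2r_2)$, which is not constant. This is again a contradiction.

*Case 2: $r_2$ is constant.* Then $\lambda_3=-\kappa_3r_2$ and $\lambda_1=\kappa_1r_2$. The functions $R_3(\xi_1)$ and $R_1(\xi_3)$ satisfy $R_3'=-\kappa_3R_3$ and $R_1'=\kappa_1R_1$. Moreover,

$$
W=(\kappa_1-\kappa_3)R_1R_3\neq0,\qquad 0=W+\kappa_1r_2R_3-2\kappa_3r_2r_3 .
$$

If $\kappa_1\ne0$, differentiation of the second equation by $\xi_3$ gives $(\kappa_1-\kappa_3)R_3=2\kappa_3r_2$. So $R_3$ is constant, whence $\kappa_3=0$ and then $R_3=0$. This is a contradiction.

If $\kappa_1=0$, then $\kappa_3\ne0$ and $r_3$ is constant. The second equation now makes $R_3$ constant, which contradicts $R_3'=-\kappa_3R_3\neq0$.

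This proves (b)⇒(c). ∎

**Example.** For $f_k=\mu_k/\xi$ we have $W=-2\xi_1\xi_2\xi_3(\mu_1+\mu_2+\mu_3)/(\mu_1\mu_2\mu_3)$. Adler observed that the simplest periodic reductions of this system are Painlevé integrable for all $\mu_k$ [A00]. Nevertheless, if $\mu_1+\mu_2+\mu_3\ne0$, it has no higher symmetry of any order.

## 5. The pluri-Lagrangian structure

### 5.1 Proof of (d)⇒(e)

Let $[\cdot,\cdot]$ be the determinant on $\mathbb C^2$, and fix pairwise independent vectors $\mathbf v_1,\mathbf v_2,\mathbf v_3$. For a traceless matrix $G$, put $G_{ab}=[G\mathbf v_a,\mathbf v_b]/[\mathbf v_a,\mathbf v_b]$. Then

$$
\det G=G_{12}G_{23}+G_{23}G_{31}+G_{31}G_{12}.
$$

For diagonal $G$ this is the addition formula for $\coth$, and the general case follows by density. Since $\det$ is a non-degenerate quadratic form, the $G_{ij}$ are linear coordinates on $\mathfrak{sl}_2$.

Choose traceless $G,B$ with $G_{ij}=g_k$ and $B_{ij}=b_k$. By (2.6), $\det(G+\epsilon B)=\det G=-\omega^2$. Take a fourth vector $\mathbf v_0$, not parallel to any $\mathbf v_i$ or $B\mathbf v_i$, and set

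$$
\phi_{ab}(\xi)=\frac1\epsilon\log\frac{[e^{\xi(G+\epsilon B)}\mathbf v_a,\mathbf v_b]}{[e^{\xi G}\mathbf v_a,\mathbf v_b]}
=\frac1\epsilon\log\frac{1+(G_{ab}+\epsilon B_{ab})\tau}{1+G_{ab}\tau}.
$$

These functions are holomorphic in the parameters. They satisfy $\phi_{ij}=f_k$, $\phi_{ba}(\xi)=\phi_{ab}(-\xi)$, $\phi_{ab}(0)=0$ and $\phi'_{ab}(0)=B_{ab}\ne0$.

In particular, the origin solves (2.4). Near the origin, the corner equations at $x_{01}$ and $x_{02}$ can be solved for $x_{13}$ and $x_{23}$. They define a four-dimensional manifold $M$, which depends holomorphically on the parameters. We must show that the other four equations hold on $M$.

Call the parameters *generic* if $\epsilon\omega\ne0$, $b_i\ne\pm b_j$, and no $\mathbf v_a$ is an eigenvector of $G$ or $G+\epsilon B$. Equation (2.6) defines an affine bundle over the space of $(b,\epsilon)$, so the parameters form a connected manifold. The non-generic ones form a proper analytic subset. It therefore suffices to treat generic parameters.

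Using eigenbases of the two matrices, we obtain

$$
\epsilon\,\phi_{ab}(\xi)=\log\frac{\beta_ae^{2\omega\xi}-\beta_b}{\alpha_ae^{2\omega\xi}-\alpha_b}+\nu_a+\nu_b. \tag{5.1}
$$

Here $\alpha_a,\beta_a$ are non-zero affine coordinates of $\mathbf v_a$ in the two bases. The two quadruples thus have equal cross-ratios.

Put $X_{ab}=e^{2\omega x_{ab}}$. For each of the three splittings $ab|cd$, define

$$
\Pi^\alpha_{ab|cd}(y)=(y-\alpha_a\alpha_bX_{ab})(y-\alpha_c\alpha_dX_{cd}),
$$

and define $\Pi^\beta_{ab|cd}$ likewise. After exponentiation, (2.4) reads

$$
\frac{\Pi^\alpha_{ad|bc}}{\Pi^\alpha_{ab|cd}}(\alpha_a\alpha_cX_{ac})=\frac{\Pi^\beta_{ad|bc}}{\Pi^\beta_{ab|cd}}(\beta_a\beta_cX_{ac}). \tag{5.2}
$$

Let $\mathcal Z$ be the set on which the three vectors

$$
\big(1,\ X_{ab}X_{cd},\ \alpha_a\alpha_bX_{ab}+\alpha_c\alpha_dX_{cd},\ \beta_a\beta_bX_{ab}+\beta_c\beta_dX_{cd}\big)
$$

are linearly dependent. It contains the origin, by the equality of the cross-ratios. As a determinantal set, it has codimension at most two.

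On $\mathcal Z$, the polynomials $\Pi^\alpha$ and $\Pi^\beta$ satisfy the same linear relation. Since the third polynomial vanishes at the point of evaluation, all six equations (5.2) follow. Thus $\mathcal Z\subset M$ near the origin, and $\mathcal Z=M$ by dimension. Finally, $d\mathcal L$ is constant on $M$ and vanishes at the origin.

It remains to treat the degenerate family. We may take $f_1=\xi$, $f_2=-\xi$ and $f_3(0)=0$. Set $\phi_{12}=f_3$ and $\phi_{10}=\phi_{20}=\phi_{13}=\phi_{23}=\phi_{03}=\xi$. The corner equations reduce to

$$
x_{01}-x_{02}=x_{13}-x_{23},\qquad f_3(x_{01}-x_{02})+x_{01}-x_{13}+x_{03}-x_{12}=0,
$$

and again $d\mathcal L=0$ on their solutions. ∎

### 5.2 Proof of (e)⇒(c)

Let $M$ be the four-dimensional critical manifold of $d\mathcal L$. The Hessian of $d\mathcal L$ annihilates all tangent vectors of $M$. Differentiating this fact along $M$, we see that the third derivative of $d\mathcal L$ vanishes on triples of tangent vectors.

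For $i=1,2,3$, choose a non-zero tangent vector $\varphi^i$ vanishing at the three vertices whose labels contain $i$. Put $A_i=x_{0i}$. The linearized corner equation at $A_i$ gives (3.2). Here $\nu_i\ne0$, because the linearized equation at $A_j$ excludes a tangent vector supported only at $x_{jk}$.

The two ends of any edge have one index in common. So only the edges of the face $A_1A_2A_3$ meet the supports of all three vectors. This face carries the legs $f_1,f_2,f_3$, and the computation of (3.3) gives $W=0$ on $M$.

Tangent vectors that vanish on this face form a space of dimension at most one, by the equations at $A_1$ and $A_2$. Hence $M$ projects onto an open set of values $(x_{01},x_{02},x_{03})$, and $W\equiv0$. ∎

## 6. Solution of the functional equation

We prove (c)⇒(d). If some $R_i$ vanishes identically, then $r_j=-r_k$ is constant, and we obtain the degenerate family. Otherwise, after a shift, $R_1R_2R_3\neq0$ at the origin.

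Since $W$ vanishes on the plane $\xi_1+\xi_2+\xi_3=0$, its three partial derivatives agree there. This means that

$$
K=r_i''R_i-r_j'r_k'
$$

does not depend on $i$. Applying $\partial/\partial\xi_2-\partial/\partial\xi_3$ to the expressions for $i=1$ and $i=2$, we get

$$
r_2'''R_2=r_1''(r_2'-r_3')+r_3''(r_2'-r_1').
$$

Multiply by $R_1R_3$, express the second derivatives through $K$, and use $W=0$. The result, together with its cyclic images, is

$$
r_i'''=\chi\,r_i',\qquad \chi=\frac{\sum_lR_l\,(K-r_l'^{\,2})}{R_1R_2R_3}.
$$

The function $\chi$ is constant. This is clear if all $r_i$ are constant, or if at least two are not. If exactly one $r_i$ is non-constant, then $W=r_i'R_i\neq0$, which is excluded. Consequently, *a solution is determined by the values of $r_k$, $r_k'$ and $r_1''$ at the origin.*

By Section 5, all functions (2.5) solve $W=0$. It therefore suffices to realize these values within that family. The family has the weights

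$$
b_k^{-1}\cosh^2(\omega\xi)\,(1+g_k\tau)\big(1+(g_k+\epsilon b_k)\tau\big).
$$

Set $b_k=1/r_k(0)$ and $g_k=\frac12b_k(r_k'(0)-\epsilon)$. This matches $r_k(0)$ and $r_k'(0)$ for every $\epsilon$, and turns (2.6) into $W(0)=0$. The second derivative of the first weight at the origin is

$$
\frac2{b_1}\big(\omega^2+g_1(g_1+\epsilon b_1)\big)={\rm const}-\epsilon^2\,\frac{(b_1+b_2)(b_1+b_3)}{2b_1}.
$$

The coefficient of $\epsilon^2$ is non-zero, so a suitable $\epsilon$ matches $r_1''(0)$. ∎

## 7. Conservation laws

We prove (d)⇒(a), working near the solution $x=0$. Consider the rhombus with the fields $x=x_n$, $y=x_{n-e_3}$, $v=x_{n+e_2}$, $z=x_{n+e_1}$. Set

$$
\xi_1=y-v,\quad\xi_2=v-x,\quad\xi_3=x-y,\quad\bar\xi_1=z-x,\quad\bar\xi_2=y-z,
$$

$$
p_n=f_1(\bar\xi_1)+f_2(\xi_2)-f_3(\xi_3),\qquad q_n=f_1(\xi_1)+f_2(\bar\xi_2)-f_3(\xi_3).
$$

Then $E_n=q_{n+e_3}-p_n$. It is enough to find a function $\Gamma$ with $\Gamma''\ne0$ such that

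$$
\Gamma(p)-\Gamma(q)=\mu(\xi_1)-\mu(\bar\xi_1)+\nu(\xi_2)-\nu(\bar\xi_2) \tag{7.1}
$$

for some functions $\mu,\nu$. Indeed, the right-hand side is a sum of differences along $e_2$ and $e_1$. So $\Gamma(q_{n+e_3})-\Gamma(p_n)$ is a divergence. It equals $Q_nE_n$, where $Q_n$ is the divided difference of $\Gamma$. On solutions $Q_n=\Gamma'(p_n)$, which depends on $v$, so the conservation law is higher.

For the degenerate family $p=q$, and we take $\Gamma(p)=p^2$.

For the family (2.5), relabel cyclically so that $b_1+b_2\ne0$. Assume first that the parameters are generic. Let $X,Y,V,Z$ be the exponentials $e^{2\omega x},\dots,e^{2\omega z}$, and put

$$
\begin{aligned}
N_p&=\alpha_3(\beta_3V-\beta_1X)(\beta_2Z-\beta_3X)(\alpha_1X-\alpha_2Y),\\
N_q&=\alpha_3(\beta_2Y-\beta_3V)(\beta_3Y-\beta_1Z)(\alpha_1X-\alpha_2Y).
\end{aligned}
$$

Define $D_p,D_q$ by interchanging $\alpha$ and $\beta$. By (5.1), there is a constant $p_0$ with $e^{\epsilon(p-p_0)}=N_p/D_p$ and $e^{\epsilon(q-p_0)}=N_q/D_q$. With $\delta_k=\alpha_i\beta_j-\alpha_j\beta_i$, expansion gives

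$$
\frac{N_p-D_p}{X}=\frac{N_q-D_q}{Y}
=\alpha_3\beta_3\big(\delta_3(XY+VZ)+\delta_1YV+\delta_2XV\big)+\alpha_1\beta_1\delta_1XZ+\alpha_2\beta_2\delta_2YZ .
$$

Furthermore, $N_pD_p/X^2$ and $N_qD_q/Y^2$ are obtained by multiplying $r_1(\bar\xi_1)r_2(\xi_2)$ and $r_1(\xi_1)r_2(\bar\xi_2)$, respectively, by one and the same factor. Therefore $\sigma(p)=\sinh\frac\epsilon2(p-p_0)$ satisfies

$$
\sigma(p)^2\,r_1(\bar\xi_1)\,r_2(\xi_2)=\sigma(q)^2\,r_1(\xi_1)\,r_2(\bar\xi_2). \tag{7.2}
$$

Expand (7.2) in $v$ at the origin. If $\sigma(0)=0$, the second order gives $b_1^2=b_2^2$, which is not generic. So we may rescale $\sigma$ to have $\sigma(0)=1$. The first order then shows that $\sigma$ is determined by

$$
\sigma''=\frac{\epsilon^2}4\sigma,\qquad\sigma(0)=1,\qquad\sigma'(0)=-\frac{b_1r_1'(0)+b_2r_2'(0)}{2(b_1+b_2)}. \tag{7.3}
$$

By (7.2), the function $\log\sigma$ satisfies (7.1), and so does every affine function. Since $(\log\sigma)''$ is a non-zero multiple of $\sigma^{-2}$, the same holds for the function $\Gamma$ defined by

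$$
\Gamma''=\sigma^{-2},\qquad\Gamma(0)=\Gamma'(0)=0 .
$$

Formula (7.3) defines $\sigma$, and hence $\Gamma$, holomorphically for all parameters with $b_1+b_2\ne0$. In (7.1) we can normalize $\mu(0)=\nu(0)=\mu'(0)=0$. The derivative of the left-hand side by $v$ equals $\nu'(\xi_2)-\mu'(\xi_1)$, and so determines $\mu$ and $\nu$ continuously. Thus (7.1) persists in the limit to non-generic parameters.

This completes the proof of Theorem 2.3. ∎

## 8. Conclusions

For discrete-time relativistic Toda-type systems, the pluri-Lagrangian definition of integrability is equivalent to the existence of a single higher symmetry or conservation law. Adler's list, supplemented by the degenerate cases that he set aside, is therefore complete in this sense too. The vector $\mathbf v_0$ of Section 5 plays the role of the Bäcklund parameter in the construction of [BPS15].

Without shift invariance we have proved only a necessary condition, the classical Yang–Baxter equation, and only under the rank hypothesis of Theorem 2.4. We have not classified that larger class, which contains the elliptic system of [AS04]. Five-point systems, in which one leg is absent, are not covered either.
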